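# The success probability of multiuser MIMO HetNets without the orthogonal-beam approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Zhang, Andrews and Letaief gave a Toeplitz-matrix formula for the success probability of a $K$-tier Poisson network with zero-forcing (ZF) precoding. It treats the beams of each interfering base station as orthogonal, which they are not. We remove this approximation and obtain an exact formula for all numbers $M\ge U$ of antennas and users. We also give a hypergeometric closed form with relative error $O(\sqrt U/M^2)$ when $U/M$ is bounded away from 1, uniformly in the threshold and all other network parameters. For fixed $U$ we attain error $O(M^{-n})$ for any $n$. The worst-case error of the earlier formula is at least of order $1/(M-U+2)$.

## 1. Model and previous results

We use the network of [1]. Tier $j\in\{1,\dots,K\}$ is a planar Poisson process of density $\lambda_j$. Its base stations have power $P_j$, bias $B_j$ and $M_j$ antennas, and each serves $U_j\le M_j$ users with equal powers. The path loss exponent is $\alpha>2$, and there is no noise. Put $\delta=2/\alpha$ and $D_j=M_j-U_j+1$.

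The user at the origin joins the station maximizing $P_jB_j|x|^{-\alpha}$. It joins tier $j$ with probability $a_j\propto\lambda_j(P_jB_j)^\delta$. Let $p_k$ be the probability that its signal-to-interference ratio is at least $\gamma$, given that it joins tier $k$.

We drop the tier index when discussing one station. Let $G_u$ denote a Gamma$(u,1)$ variable. The station's channel matrix $H\in\mathbb C^{M\times U}$ has i.i.d. $\mathcal{CN}(0,1)$ entries. Define
$$\Sigma=(H^*H)^{-1},\quad \Delta=\operatorname{diag}(\Sigma_{ii}^{1/2}),\quad W=H\Sigma\Delta^{-1},\quad R=W^*W=\Delta^{-1}\Sigma\Delta^{-1}.$$
The columns of $W$ are the unit-norm ZF beams. A served user has gain $1/\Sigma_{11}\sim G_D$. A user of another cell has an independent channel $h\sim\mathcal{CN}(0,I_M)$ and sees the interference gain $g=|W^*h|^2$. Channels are independent across stations and independent of the locations.

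With an independent $\xi\sim\mathcal{CN}(0,I_U)$,
$$g\overset d=\xi^*R\xi=Y\,G_U,\qquad Y=\frac{\xi^*R\xi}{|\xi|^2}\in(0,U],\qquad L(s):=\mathbb Ee^{-sg}=\mathbb E\det(I+sR)^{-1}.\tag{1}$$
Here $Y$ is independent of $G_U=|\xi|^2$, and $\mathbb EY=1$.

For any gain $g$ with finite mean, define
$$\Phi_g(s)=1+\delta\int_0^1\bigl(1-\mathbb Ee^{-sug}\bigr)u^{-1-\delta}\,du .\tag{2}$$
Put $\theta_{kj}=\gamma U_kB_k/(U_jB_j)$. If the interference gains in tier $j$ are i.i.d. copies of $g_j$, then
$$p_k=\|Q^{-1}\|_1,\qquad q_n=\sum_ja_j\frac{(-\theta_{kj})^n}{n!}\Phi_{g_j}^{(n)}(\theta_{kj}),\tag{3}$$
where $Q$ is the $D_k\times D_k$ lower triangular Toeplitz matrix with first column $(q_n)$.

**Previous results.** Theorem 1 of [1] is (3) with $R$ replaced by $I$. This replaces $g$ by $G_U$ and gives $\Phi(s)={}_2F_1(-\delta,U;1-\delta;-s)$. Yu, Li, Zhang, Haenggi and Letaief [2] extended the Toeplitz method to arbitrary interference laws. Olson and Andrews [3] extended it to phase-type signal laws. Both extensions take the interference law as an input.

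For ZF that law has, to our knowledge, not been determined. The papers [4, 5] note that the beams are not orthogonal and then approximate them as orthogonal. The moment-matching method of [6] omits the covariances between beams. The paper [7] resorts to bounds for a closely related leakage sum. The Gamma model remains in use in 2026 [8].

## 2. New results

### The exact formula

Let $\varphi_n(y)=2y^{n/2}K_n(2\sqrt y)$, where $K_n$ is the modified Bessel function. For a positive definite $U\times U$ matrix $T$ with eigenvalues $y_1,\dots,y_U$, put
$$\mathcal K(T)=\frac{\det[\varphi_{M+j-1}(y_i)]_{i,j=1}^U}{\prod_{i<j}(y_j-y_i)\ \prod_{j=1}^U(M-j)!},$$
extended by continuity to repeated eigenvalues. Write $\sqrt t=(\sqrt{t_1},\dots,\sqrt{t_U})^{\mathsf T}$.

**Theorem 1.** For all $M\ge U\ge1$ and $s\ge0$,
$$L(s)=\int_{(0,\infty)^U}\left[\frac{(-1)^U\,\partial^U}{\partial x_1\cdots\partial x_U}\,\mathcal K\bigl(\operatorname{diag}(x)+s\sqrt t\sqrt t^{\,\mathsf T}\bigr)\right]_{x=t}dt .\tag{4}$$
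Hence (2)–(4) give the exact success probability under ZF for all network parameters. For $U=1$, $L(s)=(1+s)^{-1}$. For $U=2$,
$$L(s)=(1+s)^{-2}\,{}_2F_1\!\left(1,1;M;\frac{s^2}{(1+s)^2}\right).$$

The integrand in (4) is nonnegative. It is also explicit: $\varphi_n'=-\varphi_{n-1}$, and the $y_i$ are the roots of $\prod_i(y-x_i)-s\sum_it_i\prod_{l\ne i}(y-x_l)$.

### Closed forms with uniform error bounds

A $U$-fold integral is costly for large $U$. Our closed forms use the following exact moments.

**Proposition 2.** Let $U\ge2$, $X=R-I$ and $n=D+2$. Define
$$\tau_D=\frac12\left[\frac{(n-1)^2(n-2)}{n^4}\sum_{l\ge0}(2l+n+1)\binom{n+l}{l}^{-4}-1+\frac3{n-1}\right].$$
Then
$$\mathbb E\operatorname{tr}X^2=\frac{U(U-1)}{D+1},\qquad \mathbb E\operatorname{tr}X^3=U(U-1)(U-2)\tau_D,\qquad \operatorname{Var}g=\frac{U(M+1)}{M-U+2},$$
$$\mathbb E(Y-1)^2=\frac{U-1}{(U+1)(D+1)},\qquad \mathbb E(Y-1)^3=\frac{2(U-1)(U-2)\tau_D}{(U+1)(U+2)}.$$

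For $M=U$ the true variance is $U(U+1)/2$, whereas the Gamma model gives $U$.

We define two substitutes for $g$ when $U\ge2$. Tiers with $U=1$ keep their exact exponential gain.

**The Appell formula.** Put $v=(U-1)/(D+1)$ and $\eta=(U-2)(D+1)\tau_D$, and set
$$x_\pm=\frac{\eta\pm\sqrt{\eta^2+4v}}2,\qquad r_\pm=1+x_\pm,\qquad u_\pm=\frac{U|x_\mp|}{x_+-x_-}.$$
Let $g^A=r_+G_{u_+}+r_-G_{u_-}$, with independent summands. Integration in (2) multiplies the coefficient of $s^m$ in the Laplace transform by $\delta/(\delta-m)=(-\delta)_m/(1-\delta)_m$. Hence, by analytic continuation,
$$\Phi_{g^A}(s)=F_1(-\delta;u_+,u_-;1-\delta;-r_+s,-r_-s),$$
where $F_1$ is Appell's function. Let $p_k^A$ be the resulting value of (3).

**The $n$-point formula.** Let $(y_i,w_i)_{i\le n}$ be the nodes and weights of the $n$-point Gauss quadrature rule for the law of $Y$. Let $Y_n$ have this discrete law, and put $g^{(n)}=Y_nG_U$ with independent factors. Then
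$$\Phi_{g^{(n)}}(s)=\sum_{i=1}^nw_i\,{}_2F_1(-\delta,U;1-\delta;-y_is).$$
Let $p_k^{(n)}$ be the resulting value of (3). **The formula of [1] is $p_k^{(1)}$.** Proposition 2 gives the rule for $n=2$ explicitly. For larger $n$ it is computed once for each pair $(M,U)$, using (4) and $\mathbb EY^m=(-1)^mL^{(m)}(0)/(U)_m$.

**Theorem 3.** In the following bounds, maxima run over the tiers with $U_j\ge2$.

(a) If $\beta<1$ and $U_j\le\beta M_j$ in these tiers, then
$$\bigl|\log(p_k^A/p_k)\bigr|\le C_\beta\max_j\frac{\sqrt{U_j}}{M_j^2}.$$

(b) If all $U_j\le\bar U$, then for every $n\ge1$,
$$\bigl|\log(p_k^{(n)}/p_k)\bigr|\le C_{\bar U,n}\max_jM_j^{-n}.$$

(c) With no restriction on the loads, $p_k^{(1)}\le p_k^A\le p_k$ whenever $D_k=1$. For every $D_k$, the same ordering holds for the limits of these quantities multiplied by $\gamma^\delta$ as $\gamma\to\infty$.

The constants depend only on their subscripts. They do not depend on $\gamma$, $\alpha$, $K$, or the densities, powers and biases. The bounds (a) and (b) carry over to the overall success probability and the area spectral efficiency, which are positive linear combinations of the $p_k$.

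### Gamma models cannot reach this accuracy

**Theorem 4.**

(a) In every single-tier network with $M\ge U\ge2$,
$$\lim_{\gamma\to\infty}\frac{p_1^{(1)}}{p_1}=\mathbb EY^\delta\le1-\frac{\delta(1-\delta)}{18(M-U+2)}.$$

(b) Fix $U\ge2$ and $\alpha$. Take two tiers with $a_1=a_2=\frac12$, $B_1=B_2$, $(M_1,U_1)=(1,1)$ and $(M_2,U_2)=(M,U)$. There is $c>0$ such that the following holds for all large $M$. If $g_2$ is replaced by a Gamma variable of any shape and scale, the resulting value $\tilde p_1$ satisfies $\sup_\gamma|\log(\tilde p_1/p_1)|\ge c/M$.

The worst-case relative errors compare as follows.

| Regime, $U\ge2$ | Gamma model | This paper's closed forms |
|---|---|---|
| $U$ fixed | $\Theta(1/M)$, even with the best fit | $O(M^{-n})$ for any $n$ |
| $U\le\beta M$ | $\Omega(1/M)$ for [1] | $O(\sqrt U/M^2)$ |

When $M-U$ stays bounded, the error of [1] does not tend to zero. In that regime Theorems 1 and 3(c) still apply, but we claim no rate for the closed forms.

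## 3. From gains to success probabilities

We first rederive the known formula (3), because we need its representation of the interference.

Map a tier-$j$ station at $x$ to $z=A\pi|x|^2(P_jB_j)^{-\delta}$, where $A=\sum_j\lambda_j(P_jB_j)^\delta$. This gives a unit-rate Poisson process on $(0,\infty)$ with i.i.d. tier marks of law $(a_j)$. The serving station is its first point $z_0\sim\mathrm{Exp}(1)$. Given $z_0$, the ratios $u=(z_0/z)^{1/\delta}$ of the other tier-$j$ stations form a Poisson process of intensity $z_0a_j\delta u^{-1-\delta}du$ on $(0,1)$.

Success in tier $k$ means $G_{D_k}\ge J$, where $J$ is the sum of $\theta_{kj}\,u\,g$ over all interferers. The Poisson Laplace functional, averaged over $z_0$, gives
$$\mathbb Ee^{-sJ}=\frac1{\Phi(s)},\qquad \Phi(s)=\sum_ja_j\Phi_{g_j}(\theta_{kj}s).\tag{5}$$
Thus $p_k=\sum_{n<D_k}\mathbb E[J^ne^{-J}]/n!$ is the sum of the first $D_k$ Taylor coefficients of $1/\Phi(1-z)$. These are nonnegative and form the first column of $Q^{-1}$. This proves (3).

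Define $\Psi_g(x)=\mathbb E\max(x,g)^\delta$. Since $\delta\int_0^1\mathbf 1\{gu>x\}u^{-1-\delta}du=((g/x)^\delta-1)_+$, we have
$$\Phi_g(s)=s\int_0^\infty e^{-sx}x^{-\delta}\Psi_g(x)\,dx.\tag{6}$$

**Lemma 5 (comparison).** Put $d(g,\tilde g)=\sup_{x>0}|\log(\Psi_g(x)/\Psi_{\tilde g}(x))|$. If $\tilde p_k$ is computed with gains $\tilde g_j$ in place of $g_j$, then
$$|\log(\tilde p_k/p_k)|\le\max_jd(g_j,\tilde g_j).$$

*Proof.* Let $\mu$ be the law of $J$, and put $N(x)=\sum_ja_j(x/\theta_{kj})^{-\delta}\Psi_{g_j}(x/\theta_{kj})$. By (5) and (6), $N*\mu$ has Laplace transform $1/s$. So $N*\mu=1$ almost everywhere on $(0,\infty)$. (This is the potential-measure identity for a killed subordinator; see [9, Ch. III].) Likewise $\tilde N*\tilde\mu=1$.

With $\Lambda=\exp\max_jd(g_j,\tilde g_j)$ we have $N\le\Lambda\tilde N$. For almost every $x$, therefore,
$$\tilde\mu[0,x]=(N*\mu*\tilde\mu)(x)\le\Lambda(\tilde N*\tilde\mu*\mu)(x)=\Lambda\,\mu[0,x].$$
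Integrating against the density of $G_{D_k}$ gives $\tilde p_k\le\Lambda p_k$. The reverse bound follows by symmetry. ∎

We also need the large-threshold limit. By (6) and dominated convergence,
$$\theta^{-\delta}\Phi_g(\theta s)\to\Gamma(1-\delta)\,\mathbb E[g^\delta]\,s^\delta\qquad(\theta\to\infty),\tag{7}$$
locally uniformly on $\operatorname{Re}s>0$. The first $D$ coefficients of $(1-z)^{-\delta}$ sum to $\Gamma(D+\delta)/(\Gamma(1+\delta)\Gamma(D))$. Hence, as $\gamma\to\infty$,
$$p_k\sim\frac{\sin\pi\delta}{\pi\delta}\,\frac{\Gamma(D_k+\delta)/\Gamma(D_k)}{\sum_ja_j\theta_{kj}^\delta\,\mathbb Eg_j^\delta}.\tag{8}$$
For ZF, $\mathbb Eg^\delta=\mathbb EY^\delta\cdot\Gamma(U+\delta)/\Gamma(U)$. The factors $\mathbb EY_j^\delta$ are the exact correction to Theorem 2 of [1].

## 4. Proof of Theorem 1

The law of $\Sigma$ is unitarily invariant, but that of $R$ is not. We absorb the random normalization $\Delta$ into the Gaussian integration variable.

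**Step 1: removing the normalization.** By (1),
$$L(s)=\mathbb E\int_{\mathbb C^U}\pi^{-U}\exp\bigl(-|\xi|^2-s\,\xi^*\Delta^{-1}\Sigma\Delta^{-1}\xi\bigr)\,d\xi .$$
For fixed $\Sigma$, substitute $\xi=\Delta z$. The real Jacobian is $\prod_i\Sigma_{ii}$, and $|\xi|^2=\sum_i|z_i|^2\Sigma_{ii}$. By Tonelli's theorem,
$$L(s)=\int_{\mathbb C^U}\pi^{-U}\,\mathbb E\Bigl[\prod_i\Sigma_{ii}\;e^{-\operatorname{tr}[(\operatorname{diag}(|z_i|^2)+szz^*)\Sigma]}\Bigr]dz .$$
Conjugation by a diagonal unitary matrix preserves the law of $\Sigma$ and fixes its diagonal. So the expectation depends only on $t_i=|z_i|^2$. Integrating out the phases gives
$$L(s)=\int_{(0,\infty)^U}\mathbb E\Bigl[\prod_i\Sigma_{ii}\;e^{-\operatorname{tr}[(\operatorname{diag}(t)+s\sqrt t\sqrt t^{\mathsf T})\Sigma]}\Bigr]dt .$$
The integrand equals
$$(-1)^U\partial_{x_1}\cdots\partial_{x_U}\,\mathbb E\,e^{-\operatorname{tr}[(\operatorname{diag}(x)+s\sqrt t\sqrt t^{\mathsf T})\Sigma]}\Big|_{x=t}.$$
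Differentiation under the expectation is valid because $\Sigma_{ii}e^{-x_i\Sigma_{ii}}\le1/x_i$.

**Step 2: $\mathbb Ee^{-\operatorname{tr}T\Sigma}=\mathcal K(T)$.** This is the standard determinantal evaluation of a matrix Bessel function. We use three classical formulas, all found in [10].

Write $V(y)=\prod_{i<j}(y_j-y_i)$, $b=\prod_{j=0}^{U-1}j!$ and $b'=\prod_{j=1}^U(M-j)!$. The eigenvalues $\ell_i$ of $H^*H$ have density
$$\frac{V(\ell)^2\prod_i\ell_i^{M-U}e^{-\ell_i}}{U!\,b\,b'}.$$
By unitary invariance and the Harish-Chandra–Itzykson–Zuber formula,
$$\mathbb E[e^{-\operatorname{tr}T\Sigma}\mid\ell]=b\,\frac{\det[e^{-y_i/\ell_j}]}{V(-y)V(1/\ell)}=b\,\frac{\det[e^{-y_i/\ell_j}]\prod_j\ell_j^{U-1}}{V(y)V(\ell)}.$$
Andréief's identity states that $\int\det[f_i(\ell_m)]\det[h_j(\ell_m)]\,d\ell=U!\det[\int f_ih_j]$. It gives
$$\mathbb Ee^{-\operatorname{tr}T\Sigma}=\frac1{b'\,V(y)}\det\Bigl[\int_0^\infty\ell^{M+j-2}e^{-\ell-y_i/\ell}\,d\ell\Bigr].$$
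The integral equals $\varphi_{M+j-1}(y_i)$. This proves (4).

**Step 3: special cases.** For $U=1$ we have $R=1$. For $U=2$, $|R_{12}|^2$ is the squared cosine between the two columns of $H$. It has law Beta$(1,M-1)$, with $m$th moment $m!/(M)_m$. Expanding
$$\det(I+sR)^{-1}=\bigl((1+s)^2-s^2|R_{12}|^2\bigr)^{-1}$$
as a geometric series gives the stated formula. ∎

## 5. Proof of Proposition 2

An $m\times m$ principal submatrix of $\Sigma$ is the inverse of a Schur complement of $H^*H$. That complement is the Gram matrix of $m$ columns projected orthogonally to the other $U-m$. It is therefore complex Wishart with $D+m-1$ degrees of freedom. Taking $m=2$ gives $|R_{12}|^2\sim\mathrm{Beta}(1,D)$, and hence the formula for $\mathbb E\operatorname{tr}X^2$.

Since $X$ has zero diagonal, the formula for $\mathbb E\operatorname{tr}X^3$ reduces to $\mathbb E\operatorname{Re}(R_{12}R_{23}R_{31})=\tau_D$. Taking $m=3$, we may assume that $R$ is the normalized inverse of a $3\times3$ Wishart matrix $S$ with $n=D+2$ degrees of freedom. Let $C$ be $S$ normalized to unit diagonal. The cofactor formula gives
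$$1-\sum_{i<j}|R_{ij}|^2+2\operatorname{Re}(R_{12}R_{23}R_{31})=\det R=\frac{(\det C)^2}{\prod_{i<j}(1-|C_{ij}|^2)}.\tag{9}$$

The Wishart density is proportional to $(\det S)^{n-3}e^{-\operatorname{tr}S}$. So $C$ has density proportional to $(\det C)^{n-3}$ and is independent of the i.i.d. diagonal entries $S_{ii}\sim G_n$. Also $\det S$ is distributed as a product of independent variables $G_nG_{n-1}G_{n-2}$. Hence
$$\mathbb E(\det C)^2=\frac{(n-1)^2(n-2)}{n(n+1)^2}.$$

Weighting the law of $C$ by $(\det C)^2$ changes $n$ to $n+2$. Under the weighted law, $C$ is the Gram matrix of three independent uniform unit vectors in $\mathbb C^{n+2}$. Therefore
$$\mathbb E\det R=\mathbb E(\det C)^2\cdot\operatorname{tr}\mathcal T^3,$$
where $\mathcal T$ is the operator on $L^2(\mathbb{CP}^{n+1})$ with kernel $1/z$, for $z=1-|\langle x,y\rangle|^2$. The variable $z$ has density $(n+1)z^n$ on $(0,1)$, so $\mathcal T$ is Hilbert–Schmidt.

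We use the harmonic decomposition of $L^2(\mathbb{CP}^{n+1})$ [11]. Its $l$th component has dimension $\frac{2l+n+1}{n+1}\binom{n+l}l^2$ and zonal function ${}_2F_1(-l,l+n+1;n+1;z)$. On this component, $\mathcal T$ acts as the scalar
$$(n+1)\int_0^1z^{n-1}\,{}_2F_1(-l,l+n+1;n+1;z)\,dz=\frac{n+1}n\,{}_3F_2\!\left({-l,\ l+n+1,\ n\atop n+1,\ n+1};1\right)=\frac{n+1}n\binom{n+l}l^{-2}.$$
The last equality is the Pfaff–Saalschütz sum. It follows that
$$\mathbb E\det R=\frac{(n-1)^2(n-2)}{n^4}\sum_{l\ge0}(2l+n+1)\binom{n+l}l^{-4}.$$
Taking expectations in (9), with $\mathbb E|R_{ij}|^2=1/(n-1)$, gives $\tau_D$.

Now return to general $U$. Given $X$, the variable $\xi^*X\xi=(Y-1)G_U$ has mean $0$, second moment $\operatorname{tr}X^2$ and third moment $2\operatorname{tr}X^3$. Taking expectations and dividing by $\mathbb EG_U^m=(U)_m$ gives the moments of $Y$. Finally, $\mathbb E[g\mid R]=U$, so $\operatorname{Var}g=\mathbb E\operatorname{tr}R^2=U+\mathbb E\operatorname{tr}X^2$. ∎

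## 6. Proof of Theorem 3

By Lemma 5, parts (a) and (b) reduce to bounds on $d(g,g^A)$ and $d(g,g^{(n)})$ for one pair $(M,U)$ with $U\ge2$.

### Preliminaries

**Gauss quadrature.** Consider a probability law with compact, infinite support. Its $n$-point Gauss rule is a probability law with nodes in the interior of the convex hull of that support. The rule integrates polynomials of degree at most $2n-1$ exactly. It does not overestimate the integral of $f$ if $f^{(2n)}\ge0$.

Let $\nu$ be the mean empirical spectral law of $R$. By Proposition 2, its second orthogonal polynomial is $x^2-\eta x-v$, in the variable $x=r-1$. So $(r_\pm,u_\pm/U)$ is its two-point Gauss rule. In particular $0<r_\pm<U$, and
$$\sum_\pm u_\pm x_\pm^m=\mathbb E\operatorname{tr}X^m\quad(0\le m\le3),\qquad\sum_\pm u_\pm x_\pm^4\le\mathbb E\operatorname{tr}X^4.\tag{10}$$

**The size of $\Psi$.** Suppose a gain has mean $U$ and second moment at most $2U^2$. This holds for $g^A$, for $g^{(n)}$, and for $g$ conditioned on any event determined by $H$. Hölder's inequality bounds its $\delta$th moment below by $U^{2-\delta}/(2U^2)^{1-\delta}\ge U^\delta/2$. Jensen's inequality gives $\Psi(x)\le(x+U)^\delta$. Thus
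$$\tfrac12\max(x,U)^\delta\le\Psi(x)\le2\max(x,U)^\delta.\tag{11}$$
It therefore suffices to bound differences of $\Psi$ relative to $\max(x,U)^\delta$. Also $d\le\log4$ always, so we may assume that $M$ is large.

**Gaussian matrices.** Let $U\le\beta M$. There are constants $0<c_1<c_2$, depending on $\beta$, such that the event
$$\mathcal E=\{\text{all singular values of }H\text{ lie in }[c_1\sqrt M,c_2\sqrt M]\}$$
satisfies $\mathbb P(\mathcal E^c)\le Ce^{-cM}$. Moreover $\mathbb E\|H^*H/M-I\|^m\le C_m(U/M)^{m/2}$.

The upper bounds are the standard net estimates [12, Ch. 4], applied to $|Hx|^2\sim G_M$ for unit $x$. For the lower singular value, use $\mathbb P(G_M\le4c_1^2M)\le(4ec_1^2)^M$ on a $(c_1/c_2)$-net with at most $(3c_2/c_1)^{2\beta M}$ points. Since $\beta<1$, the union bound is exponentially small when $c_1$ is small.

On $\mathcal E$, the identity $X=\Delta^{-1}(\Sigma-\Delta^2)\Delta^{-1}$ gives $\|X\|\le C\|M\Sigma-I\|\le C\|H^*H/M-I\|$. Always $\|X\|\le U$. Hence
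$$\mathbb E\|X\|^m\le C_{\beta,m}(U/M)^{m/2}.\tag{12}$$

### Part (a)

Constants in this part depend only on $\beta$. Put $\kappa=16c_2^2/c_1^2$. Using Frobenius distance, define the cutoff
$$\chi(H)=\Bigl(1-\frac{2\operatorname{dist}(H,\mathcal E)}{c_1\sqrt M}\Bigr)_+.$$
On its support the singular values of $H$ lie in $[c_1\sqrt M/2,\,2c_2\sqrt M]$, so the spectrum of $R$ lies in $[1/\kappa,\kappa]$.

For large $M$ the nodes $r_\pm$ also lie in $[1/\kappa,\kappa]$. Indeed, exactness in degree three gives
$$r_\mp=\frac{\int r(r-r_\pm)^2d\nu}{\int(r-r_\pm)^2d\nu}.$$
The denominator is at least $v\ge1/M$. The law $\nu$ lives on $[0,M]$ and has exponentially small mass outside $[c_1^2/c_2^2,\,c_2^2/c_1^2]$.

**Step 1: the log-determinant.** Fix $s$ with $\operatorname{Re}s\ge0$, and put
$$t=\frac{|s|}{|1+s/\kappa|}\le\kappa,\qquad f(r)=\log(1+sr)-\frac{sr}{1+s},\qquad Z=\operatorname{tr}f(R)-\sum_\pm u_\pm f(r_\pm).$$
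Let $L^A$ be the Laplace transform of $g^A$. Since $\operatorname{tr}R=U=\sum u_\pm r_\pm$, we have $\det(I+sR)^{-1}=L^A(s)e^{-Z}$. For $r\ge1/\kappa$,
$$|f'(r)|\le t^2|r-1|,\qquad|f^{(m)}(r)|\le(m-1)!\,t^m\quad(m\ge2).$$
In particular $|Z|\le Ct^2U$ on the support of $\chi$.

On that support, Taylor expansion at $r=1$ and (10) give
$$Z=\sum_{m=2}^3\frac{f^{(m)}(1)}{m!}\bigl(\operatorname{tr}X^m-\mathbb E\operatorname{tr}X^m\bigr)+O\bigl(t^4(\operatorname{tr}X^4+\mathbb E\operatorname{tr}X^4)\bigr).$$
The sum has mean zero and is bounded everywhere by $Ct^2M^4$. By (12), $\mathbb E\operatorname{tr}X^4\le CU^3/M^2$. Since $\mathcal E^c$ has exponentially small probability,
$$|\mathbb E[Z\mid\mathcal E]|+|\mathbb E\chi Z|\le C(t^2+U^3t^4)/M^2.\tag{13}$$

On the support of $\chi$, the identity $d\Sigma=-\Sigma\,d(H^*H)\,\Sigma$ gives $\|d(M\Sigma)\|_F\le CM^{-1/2}\|dH\|_F$. The map $M\Sigma\mapsto R$ has bounded derivative there. Since $dZ=\operatorname{tr}(f'(R)\,dR)$, we obtain
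$$|\nabla Z|^2\le Ct^4\operatorname{tr}X^2/M.$$
Also $\nabla\chi$ is bounded and vanishes almost everywhere on $\mathcal E$. The Gaussian Poincaré inequality $\operatorname{Var}F\le C\,\mathbb E|\nabla F|^2$ therefore gives
$$\operatorname{Var}(\chi Z)\le Ct^4U^2/M^2.$$
Combine this with (13), using $\mathbb E[|Z|^2\mid\mathcal E]\le2\,\mathbb E|\chi Z|^2$, $U\le M$ and $t\le\kappa$. The result is
$$|\mathbb E[Z\mid\mathcal E]|+\mathbb E[|Z|^2\mid\mathcal E]\le CU^2t^2(1+Ut^2)^2/M^2.$$

**Step 2: Laplace transforms.** Let $g_{\mathcal E}$ be $g$ conditioned on $\mathcal E$, and let $L_{\mathcal E}$ be its Laplace transform. On $\mathcal E$, both $|L^A|$ and $|L^Ae^{-Z}|$ are at most $|1+s/\kappa|^{-U}$. The inequality $|e^{-Z}-1+Z|\le\frac12|Z|^2\max(1,|e^{-Z}|)$ now yields
$$|L_{\mathcal E}(s)-L^A(s)|\le\frac{CU^2}{M^2}\,t^2(1+Ut^2)^2\,|1+s/\kappa|^{-U}.\tag{14}$$

**Step 3: inversion.** Put $\Theta(y)=\mathbb E(g_{\mathcal E}-y)_+-\mathbb E(g^A-y)_+$. The two means agree. Hence $\Theta$ vanishes for $y\le0$, is integrable, and has Laplace transform $(L_{\mathcal E}-L^A)/s^2$.

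For $s=i\omega$ we have $t^2/\kappa^2\le\log(1+\omega^2/\kappa^2)$. So $(1+Ut^2)^2(1+\omega^2/\kappa^2)^{-U/4}\le C$. Fourier inversion and (14) give
$$|\Theta(y)|\le\frac{CU^2}{M^2}\int_{\mathbb R}(1+\omega^2/\kappa^2)^{-1-U/4}d\omega\le\frac{CU^{3/2}}{M^2}.$$

For $y\le U/(2\kappa)$, invert the transform $(L_{\mathcal E}-L^A)/s$ of $\Theta'$ on the line $\operatorname{Re}s=\kappa$. On that line $|1+s/\kappa|^{-U}\le2^{2-U}|1+s/\kappa|^{-2}$, so
$$|\Theta'(y)|\le Ce^{U/2}2^{-U}U^4/M^2\le C/M^2.$$
With $\varepsilon=\sqrt U/M^2$, the two estimates show that $|\Theta(y)|\le C\varepsilon\min(y,U)$ for all $y>0$.

**Step 4: conclusion.** Taylor's formula gives
$$\max(x,g)^\delta=x^\delta+\delta x^{\delta-1}(g-x)_+-\delta(1-\delta)\int_x^\infty y^{\delta-2}(g-y)_+\,dy.$$
We have $x^{\delta-1}\min(x,U)\le U^\delta$ and $\delta(1-\delta)\int_0^\infty y^{\delta-2}\min(y,U)\,dy=U^\delta$. Hence
$$|\Psi_{g_{\mathcal E}}(x)-\Psi_{g^A}(x)|\le C\varepsilon U^\delta.$$
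By (11), $|\Psi_g(x)-\Psi_{g_{\mathcal E}}(x)|\le2\,\mathbb P(\mathcal E^c)\max(x,U)^\delta$. Adding these bounds and using (11) again gives $d(g,g^A)\le C\varepsilon$. ∎

### Part (b)

Fix $U$ and $n$, and assume $M\ge2U$. For $x>0$ put
$$\psi(y)=\frac{\mathbb E\max(x,yG_U)^\delta}{\max(x,U)^\delta}=\int_0^\infty\frac{\max(x,z)^\delta}{\max(x,U)^\delta}\,\frac{z^{U-1}e^{-z/y}}{y^U\Gamma(U)}\,dz.$$
The first fraction in the integral is at most $1+z$. So $\psi$ is bounded on $(0,U]$, and each of its derivatives is bounded on $[1/2,U]$, uniformly in $x$ and $\delta$.

Let $P$ be the Taylor polynomial of $\psi$ of degree $2n-1$ at $1$. Then $|\psi(y)-P(y)|\le C_{U,n}(y-1)^{2n}$ on $(0,U]$. For $y\ge1/2$ this is Taylor's theorem, and for $y<1/2$ it follows from boundedness.

Gauss quadrature gives $\mathbb EP(Y)=\mathbb EP(Y_n)$ and $\mathbb E(Y_n-1)^{2n}\le\mathbb E(Y-1)^{2n}$. Since $|Y-1|\le\|X\|$, (12) yields
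$$|\mathbb E\psi(Y)-\mathbb E\psi(Y_n)|\le C_{U,n}M^{-n}.$$
By (11), $d(g,g^{(n)})\le C_{U,n}M^{-n}$. ∎

### Part (c)

For $s>0$,
$$L(s)\ge e^{-\mathbb E\operatorname{tr}\log(I+sR)}\ge\prod_\pm(1+sr_\pm)^{-u_\pm}\ge(1+s)^{-U}.$$
The outer inequalities are Jensen's. The middle one is the Gauss rule applied to $\log(1+sr)$, whose fourth derivative is negative. By (2), $\Phi_g\le\Phi_{g^A}\le\Phi_{G_U}$.

If $D_k=1$, then $p_k=1/\Phi(1)$, which gives the first claim. The second follows from (7) and (8). ∎

## 7. Proof of Theorem 4

**(a)** The limit follows from (8). Put $\sigma^2=\mathbb E(Y-1)^2$ and $m_3=\mathbb E(Y-1)^3$. For $U\ge3$, Cauchy–Schwarz gives $|\tau_D|\le\mathbb E|R_{12}R_{23}|\le1/(D+1)$. So for every $U\ge2$, Proposition 2 gives $m_3\le2\sigma^2$ and $\sigma^2\ge1/(3(D+1))$.

By Taylor's formula,
$$1-\mathbb EY^\delta=\delta(1-\delta)\,\mathbb E\int_0^1(Y-1)^2(1-u)\bigl(1+u(Y-1)\bigr)^{\delta-2}du .$$
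The weight $(Y-1)^2(1-u)$ has total mass $\sigma^2/2$. Under the normalized weight, $1+u(Y-1)$ has mean $1+m_3/(3\sigma^2)\le5/3$. Jensen's inequality gives
$$1-\mathbb EY^\delta\ge\delta(1-\delta)\frac{\sigma^2}2\Bigl(\frac35\Bigr)^2\ge\frac{\delta(1-\delta)}{18(D+1)}.$$

**(b)** Suppose not. Then, along a sequence $M\to\infty$, there are Gamma gains $\tilde g$ with shapes $u_M$ and scales $b_M$ whose error is $o(1/M)$. Since $p_1=2/(\Phi_{G_1}(\gamma)+\Phi_g(\gamma/U))$, we get
$$\Phi_{\tilde g}(s)-\Phi_g(s)=o(1/M)\quad\text{for every }s>0.\tag{15}$$

Put $w=s/(1+s)$, so that $\det(I+sR)=(1+s)^U\det(I+wX)$. Proposition 2 and (12) give, uniformly for bounded $s\ge0$,
$$L(s)=(1+s)^{-U}\Bigl(1+\frac{U(U-1)}{2M}w^2+O(w^2M^{-3/2})\Bigr).\tag{16}$$
Hence $\Phi_{\tilde g}\to\Phi_{G_U}$ pointwise. These functions are concave, so their derivatives converge too. Differentiating (2) gives $\mathbb Ee^{-s\tilde g}=\Phi_{\tilde g}(s)-s\Phi_{\tilde g}'(s)/\delta$. Thus $(1+b_Ms)^{-u_M}\to(1+s)^{-U}$, which forces $(u_M,b_M)\to(U,1)$.

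Let $\rho_M$ be the norm of the vector $(u_M-U,\ b_M-1,\ 1/M)$. Along a subsequence, this vector divided by $\rho_M$ tends to a unit vector $(e_1,e_2,e_3)$. Divide (15) by $\rho_M$, expand to first order in the Gamma parameters, and use (16). In the limit,
$$\int_0^1\phi(su)u^{-1-\delta}du=0\quad\text{for all }s>0,$$
where
$$\phi(s)=(1+s)^{-U}\Bigl(e_1\log(1+s)+e_2Uw+e_3\tfrac{U(U-1)}2w^2\Bigr).$$
The integral equals $s^\delta\int_0^s\phi(y)y^{-1-\delta}dy$, so $\phi\equiv0$. But $\log(1+s)$, $w$ and $w^2$ are linearly independent, a contradiction. ∎

## 8. An example

Take one tier with $M=U=2$ and $\alpha=4$. The two beams are independent and isotropic in $\mathbb C^2$, so $g$ is $G_2$ times a sum of two independent uniform variables on $[0,1]$. Hence
$$\mathbb EY^{1/2}=\tfrac4{15}(2^{5/2}-2)\approx0.9752.$$
The gain $g^A$ is $G_2$ times a uniform variable on $[1-2^{-1/2},\,1+2^{-1/2}]$, whose moment of order $\frac12$ is about $0.9767$. By (8), the large-threshold error is about $2.5\%$ for the formula of [1] and about $0.16\%$ for the Appell formula.
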